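\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}\newcommand{\F}{\mathcal F}\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathfrak X}\newcommand{\B}{\widetilde{\mathfrak B}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\recc}{recc}\DeclareMathOperator{\GL}{GL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{DEF}[THM]{Definition}

\begin{document}
\title[Nef models of toric vector bundles]{Nef models of toric vector bundles and convex maps to Bruhat--Tits buildings}
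\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every ample toric vector bundle over a complete discretely valued field has a nef locally free model over the valuation ring. This is the toric case of a non-Archimedean form of Griffiths' conjecture. More generally, we determine which nef toric vector bundles have such a model. We also prove a regularization theorem: a toric metric is a uniform limit of nef model metrics, after an arbitrarily small ample twist, exactly when it is a convex map to the Bruhat--Tits building. This carries to all ranks the dictionary between semipositivity and convexity that underlies the arithmetic geometry of toric line bundles.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Heights in Arakelov geometry are built from semipositive metrics. At a finite place these are the uniform limits of metrics defined by nef models \cite{Zhang}. For toric line bundles, Burgos Gil, Philippon and Sombra identified them, up to sign, with convex functions, and thereby turned the computation of heights into convex analysis \cite[Theorem 4.8.1]{BPS}. An extension to vector bundles has to answer two questions first. Do nef models exist? Which metrics can they approximate?

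For an ample line bundle, both questions are handled by the global sections of its powers. This does not work in higher rank. An ample toric vector bundle need not be globally generated \cite{DJS}, and a model of a symmetric power does not give a model of the bundle. The first question is the non-Archimedean counterpart of Griffiths' conjecture that ample vector bundles carry positively curved metrics \cite{Griffiths}.

In this paper we answer both questions for toric vector bundles. We start from the work of Kaveh, Manon and Tsvelikhovskiy \cite{KMT}, who describe toric models by piecewise affine maps to a building. Their description was applied to equivariant Chern classes in \cite{BKM}. Over a field, positivity of toric vector bundles was characterized by Hering, Musta\c t\u a and Payne \cite{HMP}, and expressed as a convexity property in \cite{KM}.

We now state the results. Let $K$ be a complete discretely valued field, of any characteristic, with valuation ring $\OO$. Let $X=X_\Sigma$ be a complete toric variety over $K$, with split torus $T$ and cocharacter lattice $N$. Let $\E$ be a toric vector bundle on $X$, with fiber $E$ over $1\in T$. The extended Bruhat--Tits building $\B(E)$ is the space of additive norms on $E$. These are the functions
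\[
v\Big(\sum\lambda_ib_i\Big)=\min_i\big(\val(\lambda_i)+v(b_i)\big),
\]
where $(b_i)$ is a basis, said to be \emph{adapted} to $v$, and $v(b_i)\in\R$. For $\xi\in E^*$ put $v^*(\xi)=\max_i(v(b_i)-\val\xi(b_i))$. This is the logarithm of the dual norm of $\xi$.

\begin{DEF}
A map $\Phi:N_\R\to\B(E)$ is \emph{convex} if the function $\varphi_\xi(x)=\Phi(x)^*(\xi)$ is convex for every nonzero $\xi\in E^*$.
\end{DEF}

A \emph{model} of $\E$ is a vector bundle extending $\E$ to a proper flat $\OO$-scheme with generic fiber $X$. It is called nef, or ample, if its restriction to the special fiber is so. The following criterion is a quick consequence of \cite{HMP}. It settles the first problem listed in \cite{KMT}.

\begin{THM}\label{A}
A toric model is nef if and only if its piecewise affine map $\Phi$ is convex. It is ample if and only if, in addition, no $\varphi_\xi$ is affine near a point of a cell of codimension one.
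\end{THM}

\begin{THM}[Main theorem, existence]\label{B}
For a nef toric vector bundle $\E$ the following are equivalent.
\begin{itemize}
\item[(a)] $\E$ has a nef toric model over $\OO$.
\item[(b)] After a finite extension of $K$, $\E$ has a nef model, not necessarily toric.
\item[(c)] $\E$ has a convex toric metric (Definition \ref{def-model}).
\item[(d)] There are $\OO$-lattices $\Lambda_\sigma$ in the fibers of $\E$ at the fixed points $x_\sigma$ with the following property. If an invariant curve $C$ joins $x_\sigma$ and $x_{\sigma'}$, then $\zeta(\Lambda_\sigma)=\zeta(\Lambda_{\sigma'})$ for every $T$-eigensection $\zeta\in H^0(C,\E^\vee)$.
\end{itemize}
In particular, every ample toric vector bundle has a nef toric model over $\OO$.
\end{THM}

Condition (d) is empty for ample bundles. It can fail for a nef bundle of rank $3$ on $\mathbb P^2$ (Example \ref{ex}). The model in (a) is given by the closed formula \eqref{formula}. It needs neither a field extension nor a modification of $X$. Corollary \ref{cor} gives a strictly positive version and a version over number fields.

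For the second result, assume that $X$ is projective. Let $h:N_\R\to\R$ be the convex piecewise linear function of an ample toric line bundle $L$. Adding $\varepsilon h$ to a metric amounts to twisting by $\varepsilon L$ with its canonical metric.

\begin{THM}[Main theorem, approximation]\label{C}
A toric metric $\Phi$ on $\E$ is convex if and only if, for every rational $\varepsilon>0$, the map $\Phi+\varepsilon h$ is a uniform limit on $N_\R$ of nef model metrics.
\end{THM}

Both proofs take a maximum of translates with a quadratic penalty. This is the sup-convolution of viscosity theory, as used by Jensen \cite{Jensen}. Unlike averaging, it makes sense in a building. In Theorem \ref{B} it hides the walls of the fan, where the lattices attached to adjacent cones disagree. In Theorem \ref{C} it hides a set of small measure, outside which the map has been made piecewise affine. We also use Richberg's method of gluing by maxima \cite{Richberg}.

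The following problems are not settled here.
\begin{itemize}
\item Decide whether the twist in Theorem \ref{C} can be omitted, as it can in rank one.
\item Determine which ample toric vector bundles have an ample model without the pull-back used in Corollary \ref{cor}(1).
\end{itemize}

\medskip\noindent\textbf{Notation:}
\begin{itemize}
\item $\val$, $\varpi$, $k$: the valuation, a uniformizer and the residue field of $K$.
\item $M$: the character lattice of $T$, of rank $n$. The character of $u\in M$ is $\chi^u$.
\item $U_\sigma$: the affine chart of a cone $\sigma$. The letters $\sigma,\sigma'$ always denote maximal cones.
\item $[m]:X\to X$: the morphism extending $t\mapsto t^m$.
\item $\recc(\Delta)$: the recession cone of a polyhedron. A \emph{wall} is a cone or cell of codimension one.
\end{itemize}

\section{Preliminaries on toric vector bundles and their models}
\subsection{Toric vector bundles over a field}
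Identify $E$ with the space of invariant sections of $\E$ over $T$. By \cite{Klyachko}, for each $\sigma$ there are a basis $(b_{\sigma,i})$ of $E$ and weights $u_{\sigma,i}\in M$ such that the sections $s_{\sigma,i}=\chi^{-u_{\sigma,i}}b_{\sigma,i}$ form a frame on $U_\sigma$. Regularity of the transition matrices means that
\begin{equation}\label{trans}
b_{\sigma',j}=\sum_i c_{ji}b_{\sigma,i},\quad c_{ji}\ne0\quad\Longrightarrow\quad u_{\sigma,i}\ge u_{\sigma',j}\text{ on }\sigma\cap\sigma'.
\end{equation}
For $y\in\sigma$ put
\[
\Phi_0(y)\Big(\sum\lambda_ib_{\sigma,i}\Big)=\min_{\lambda_i\ne0}\la u_{\sigma,i},y\ra,\qquad
\varphi^0_\xi(y)=\max_{\xi(b_{\sigma,i})\ne0}\la u_{\sigma,i},y\ra .
\]
These do not depend on $\sigma$. Thus $\Phi_0(y)$ is an additive norm for the trivial valuation of $K$, and $\varphi^0_\xi(y)=\Phi_0(y)^*(\xi)$.

\begin{theorem}[{\cite[Theorem 2.1]{HMP}}]\label{hmp}
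A toric vector bundle on a complete toric variety is nef (respectively ample) if and only if its restriction to every invariant curve is nef (respectively ample).
\end{theorem}

\subsection{Models and metrics}
By a \emph{complex} we mean a finite rational polyhedral complex $\Pi$ with support $N_\R$ whose recession cones are the cones of $\Sigma$. It defines a proper toric scheme $\X_\Pi$ over $\OO$ with generic fiber $X$. The invariant curves in the special fiber correspond to the walls of $\Pi$ \cite[Chapter 3]{BPS}.

\begin{definition}\label{def-model}
A map $\Phi:N_\R\to\B(E)$ is a \emph{model metric with linear part} $\Phi_0$ if there is a complex $\Pi$ with the following property. For each maximal cell $\Delta$ there are a basis $(b_i)$ and rational affine functions $a_i=u_i+c_i$ such that:
\begin{itemize}
\item[(i)] for $x\in\Delta$, the basis is adapted to $\Phi(x)$, with values $a_i(x)$;
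\item[(ii)] for $y\in\recc(\Delta)$, it is adapted to $\Phi_0(y)$, with values $\la u_i,y\ra$.
\end{itemize}
It is \emph{integral} if one can take $u_i\in M$ and $c_i\in\Z$. A \emph{toric metric} on $\E$ is a uniform limit of model metrics with linear part $\Phi_0$, for the distance $d(v,v')=\sup_{e\ne0}|v(e)-v'(e)|$.
\end{definition}

If $\Phi$ is integral, the frames $\varpi^{-c_i}\chi^{-u_i}b_i$ glue to a toric model of $\E$ on $\X_\Pi$. Every toric model arises in this way \cite[\S4]{KMT}; we normalize signs by this choice of frames. For a general model metric, $x\mapsto\Phi(mx)$ becomes integral for suitable $m$ after a finite ramified extension of $K$. It then defines a model of $[m]^*\E$, and we call $\Phi$ \emph{nef} if this model is nef. The same definitions apply with $\Phi_0+\varepsilon h$ in place of $\Phi_0$.

\section{Preliminaries on additive norms}
Any two additive norms have a common adapted basis (\cite{GI}, \cite[\S1]{BE}). We write $v\preceq v'$ if $v\le v'$ on $E$, or equivalently $v^*\le v'^*$ on $E^*$. The \emph{join} $v\vee v'$ is defined by $(v\vee v')^*=\max(v^*,v'^*)$. A join of convex maps is convex.

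Fix an identification $\det E=K$. For a basis $(b_i)$ adapted to $v$, put $\det v=\sum v(b_i)-\val(\bigwedge b_i)$. This does not depend on the adapted basis. Using a common adapted basis, one sees that
\begin{equation}\label{det}
v\preceq v'\quad\Longrightarrow\quad d(v,v')\le\det v'-\det v .
\end{equation}

Let $e_j$ be finitely many vectors spanning $E$, and let $a_j\in\R$. The norm \emph{generated} by the pairs $(e_j,a_j)$ is the smallest $v$ with $v(e_j)\ge a_j$ for all $j$. Its dual is $v^*(\xi)=\max_j(a_j-\val\xi(e_j))$.

\begin{lemma}\label{cramer}
Among the sets $J$ for which $(e_j)_{j\in J}$ is a basis, choose one maximizing $\sum_Ja_j-\val(\bigwedge_Je_j)$. Then this basis is adapted to $v$, with values $a_j$. The same holds for the trivial valuation.
\end{lemma}
\begin{proof}
Write $e_l=\sum_J\lambda_je_j$. Cramer's rule and maximality give $\val\lambda_j+a_j\ge a_l$. So the pairs outside $J$ are redundant.
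\end{proof}

For a norm $w$ and any basis $B=(b_i)$, with dual basis $(b_i^*)$, let $w_B$ be the norm adapted to $B$ with values $w^*(b_i^*)$. The ultrametric inequality gives $w\preceq w_B$. Equality holds exactly when $B$ is adapted to $w$.

\begin{lemma}\label{test}
\begin{itemize}
\item[(1)] Let $B$ be adapted to $v$ and $v'$. If $2w^*\le v^*+v'^*$ holds on the dual basis, it holds on $E^*\setminus\{0\}$. The same is true of strict inequality. Hence both conditions are unaffected by finite extensions of $K$.
\item[(2)] A convex map $\Phi$ is locally Lipschitz, and $\det\Phi$ is a convex function.
\end{itemize}
\end{lemma}
\begin{proof}
In (1) we have $2w^*\le2w_B^*\le v^*+v'^*$, with the second inequality strict in the strict case. We also get $2\det w\le2\det w_B\le\det v+\det v'$. So $\det\Phi$ is midpoint convex. On a cube with center $x_0$, the convex function $\varphi_\xi-\varphi_\xi(x_0)$ is bounded above by its values at the vertices, uniformly in $\xi$. By convexity it is then uniformly bounded below, and uniformly Lipschitz on a smaller cube. This proves (2).
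\end{proof}

The next proposition produces all the models in this paper.

\begin{proposition}\label{poly}
Let $\Phi$ be convex and let $\Pi$ be a complex. Suppose that on each maximal cell $\Delta$ the map $\Phi$ is generated by finitely many pairs $(e_j,u_j+c_j)$, with $u_j,c_j$ rational. Suppose also that the pairs $(e_j,u_j)$ generate $\Phi_0$ on $\recc(\Delta)$. Then $\Phi$ is a model metric with linear part $\Phi_0$. It is integral if all $u_j,c_j$ are integral.
\end{proposition}
\begin{proof}
By Lemma \ref{cramer}, on $\Delta$ we have $\det\Phi=\max_J\delta_J$, where $\delta_J$ is rational affine with slope $u_J=\sum_Ju_j$. Subdivide $\Pi$ by the domains of linearity of the convex function $\det\Phi$. Each new maximal cell has the form $\Delta_J=\{x\in\Delta:\delta_J(x)=\det\Phi(x)\}$. On it, the basis $(e_j)_{j\in J}$ satisfies (i).

The recession cone of $\Delta_J$ is the subset of $\recc(\Delta)$ on which $u_J=\max_{J'}u_{J'}$. This maximum equals $\det\Phi_0$, which is linear on $\recc(\Delta)$. Hence $\recc(\Delta_J)$ is a face of $\recc(\Delta)$, and it belongs to $\Sigma$. Lemma \ref{cramer} for the trivial valuation gives (ii).
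\end{proof}

\section{Convexity and nef models}
\begin{proof}[Proof of Theorem \ref{A}]
Let $\F$ be the model on $\X_\Pi$ defined by $\Phi$. Apply Theorem \ref{hmp} to the components of the reduced special fiber. It then suffices to study $\F$ on the curve $C_\Delta$ of each wall $\Delta$.

Choose a rational point $x$ in the relative interior of $\Delta$. Choose $\nu\in N$ transversal to $\Delta$, on which the distinct slopes $u_i$ of $\Phi$ take distinct values. After a finite extension of $K$, we may assume that $x$ is integral. Let $\Lambda=\{e:\Phi(x)(e)\ge0\}$.

After scaling, the bases of the two cells adjacent to $\Delta$ are bases of $\Lambda$. Their slopes along $\nu$ and $-\nu$ define two filtrations of $\Lambda/\varpi\Lambda$. Choose a basis splitting both filtrations and lift it to a basis $(b_i)$ of $\Lambda$. For small $|t|$, this basis is adapted to $\Phi(x+t\nu)$. Its values are $p_it$ for $t\ge0$ and $q_it$ for $t\le0$, with $p_i,q_i\in\Z$.

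The map $z\mapsto\varpi^x\nu(z)$ reduces to a finite morphism $\mathbb P^1_k\to C_\Delta$. The pull-back of $\F$ has frames $z^{-p_i}\bar b_i$ at $0$ and $z^{-q_i}\bar b_i$ at $\infty$. So it is $\bigoplus\OO_{\mathbb P^1}(p_i-q_i)$. Therefore $\F|_{C_\Delta}$ is nef if and only if
\[
2\varphi_\xi(x)\le\varphi_\xi(x+t\nu)+\varphi_\xi(x-t\nu)
\]
for all $\xi\neq0$ and all small $t>0$. It is ample if and only if these inequalities are strict. By Lemma \ref{test}, they may be tested over the original field.

Each $\varphi_\xi$ is continuous, piecewise affine, and convex on each cell. Restricting to general rational lines shows that the inequalities are equivalent to convexity. When they hold, our choice of $\nu$ ensures that equality occurs for small $t$ exactly when $\varphi_\xi$ is affine near $x$. This gives the statement on ampleness.
\end{proof}

In particular, a model metric is nef exactly when it is convex. Applying the theorem to the constant model over $K[[t]]$ also recovers a fact from \cite{KM}: if $\E$ is nef, every $\varphi^0_\xi$ is convex. In that case
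\[
\varphi^0_\xi=\max_{u\in P_\xi}u,
\]
where $P_\xi\subset M$ is the set of slopes of $\varphi^0_\xi$ on its full-dimensional domains of linearity.

\section{Existence of nef models}
In this section $\E$ is nef. A nonzero section of $\E^\vee$ on an invariant curve then vanishes nowhere. In Theorem \ref{B}, (a) implies (b) trivially, and it implies (c) by Theorem \ref{A}.

\subsection{The obstruction}
\begin{proof}[Proof of {\rm(b)}$\Rightarrow${\rm(d)}]
Suppose first that the nef model $\F$ is defined over $\OO$. Each $x_\sigma$ extends to an $\OO$-point. Let $\Lambda_\sigma$ be the pull-back of $\F$ to this point.

Let $\zeta\ne0$ be a section of $\E^\vee|_C$. Choose a regular proper model of $C$, mapping to the given model of $X$, on which $\zeta(\F)$ is invertible. This sheaf is $\OO(D)$ for a vertical divisor $D$. As a quotient of $\F$, it has nonnegative degree on each component of the special fiber. Its total degree is zero, so all these degrees vanish. By Zariski's lemma, $D$ is a rational multiple of the fiber. Pulling back to the two $\OO$-points gives $\zeta(\Lambda_\sigma)=\zeta(\Lambda_{\sigma'})$.

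If the model is defined over a finite extension $\OO'$, this argument gives $\OO'$-lattices $\Lambda'_\sigma$. The lattices $\Lambda_\sigma=\sum_f(1\otimes f)(\Lambda'_\sigma)$, with $f\in\operatorname{Hom}_\OO(\OO',\OO)$, then satisfy (d).
\end{proof}

\begin{proof}[Proof of {\rm(c)}$\Rightarrow${\rm(d)}]
Let $C$ correspond to the wall $\tau=\sigma\cap\sigma'$, and let $\zeta\ne0$ be an eigensection. On $C\cap U_\sigma$ it is the restriction of a regular section $\chi^u\xi$ of $\E^\vee|_{U_\sigma}$. The logarithm of the norm of this section is $\varphi_\xi-u$. For $\nu$ in the relative interior of $\tau$, put
\[
g(x)=\lim_{t\to\infty}(\varphi_\xi-u)(x+t\nu).
\]
For a model metric, the local frames show that $g$ is the logarithm of the norm of $\zeta$. It is a function on $N_\R/\R\tau\cong\R$. Its limits at the two ends are $v_\sigma^*(\zeta)$ and $v_{\sigma'}^*(\zeta)$, where $v_\sigma$ is the norm induced on the fiber at $x_\sigma$. These statements pass to uniform limits.

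If the metric is convex, $g$ is convex with finite limits at both ends. So it is constant. The lattices $\Lambda_\sigma=\{v_\sigma\ge0\}$ satisfy $\zeta(\Lambda_\sigma)=\varpi^{\lceil-v_\sigma^*(\zeta)\rceil}\OO$, and (d) follows.
\end{proof}

\subsection{Comparing bases on different cones}
From now on assume (d). Replace $\Lambda_\sigma$ by the sum of its projections to the weight spaces. This preserves (d). We can then choose the $b_{\sigma,i}$ so that the vectors $s_{\sigma,i}(x_\sigma)$ form a basis of $\Lambda_\sigma$. For $u\in M$ and $y\in N_\R$ put
\[
\Lambda_{\sigma,u}=\sum_{u_{\sigma,i}=u}\OO\,b_{\sigma,i}\subset E,\qquad
V(y,u)=\{\xi\in E^*:\varphi^0_\xi\le u\text{ near }y\}.
\]
The set $V(y,u)$ is the common kernel of some of the $b_{\sigma,i}$. So it is a subspace, and only finitely many such subspaces occur.

\begin{lemma}\label{flat}
If $y\in\sigma\cap\sigma'$, then $\Lambda_{\sigma,u}\subset\Lambda_{\sigma',u}+V(y,u)^\perp$.
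\end{lemma}
\begin{proof}
A finitely generated $\OO$-submodule of a vector space is determined by its images under linear forms. So we must show that $\xi(\Lambda_{\sigma,u})=\xi(\Lambda_{\sigma',u})$ for $\xi\in V(y,u)$. The maximal cones containing $y$ are connected through walls containing $y$. We may therefore assume that $\tau=\sigma\cap\sigma'$ is a wall, with curve $C$.

Define $\zeta$ on $C\cap U_\sigma$ by
\[
\zeta(s_{\sigma,i})=
\begin{cases}\xi(b_{\sigma,i})\chi^{u-u_{\sigma,i}}&\text{if }u_{\sigma,i}=u\text{ on }\tau,\\0&\text{otherwise.}\end{cases}
\]
If $\xi(b_{\sigma,i})\ne0$, then $u_{\sigma,i}\le u$ on $\sigma$ near $y$. Hence $\zeta$ is regular. Define $\zeta$ on $C\cap U_{\sigma'}$ in the same way.

We check that the two definitions agree. On the open orbit of $C$, the transition matrix retains only those $c_{ji}$ in \eqref{trans} for which $u_{\sigma,i}=u_{\sigma',j}$ on $\tau$. So we need only consider indices $j$ with $u_{\sigma',j}=u$ on $\tau$. For a discarded coefficient $c_{ji}\neq0$, the function $u_{\sigma,i}-u$ is nonnegative and nonzero on $\tau$. It is thus positive at points of $\tau$ arbitrarily near $y$, which forces $\xi(b_{\sigma,i})=0$. The discarded terms therefore contribute nothing to $\xi(b_{\sigma',j})$, as required.

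Thus $\zeta$ is an eigensection on $C$. Since $\zeta(\Lambda_\sigma)=\xi(\Lambda_{\sigma,u})$, and likewise for $\sigma'$, condition (d) applies.
\end{proof}

For $y\in\sigma\cap\sigma'$ and $u=u_{\sigma,i}$, we can therefore write
\begin{equation}\label{error}
b_{\sigma,i}=b'+e,\qquad b'\in\Lambda_{\sigma',u},\quad e\in V(y,u)^\perp .
\end{equation}
A finite list of vectors $e$ suffices for all choices of $\sigma,\sigma',i,y$. Choose $\kappa>0$ with the following property: whenever a vector in this list is a combination of linearly independent vectors among the $b_{\sigma,i}$, its coefficients have valuation at least $-\kappa$. Fix an even integer $R>2\kappa$.

\subsection{Construction of the model}
Identify $M$ and $N$ with $\Z^n$ by dual bases, and use the Euclidean norm. Put
\[
a_u(x)=\la u,x\ra+\tfrac R2|u|^2 .
\]
These functions satisfy
\begin{equation}\label{square}
a_{u'}(x)-a_u(x)=\la u'-u,\,x+Ru\ra+\tfrac R2|u'-u|^2 .
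\end{equation}
Call the index $(\sigma,i)$ \emph{active} at $x$ if $x+Ru_{\sigma,i}\in\sigma$, and call $a_{u_{\sigma,i}}(x)$ its \emph{level}. Define $\Phi(x)$ by
\begin{equation}\label{formula}
\Phi(x)^*(\xi)=\max_{(\sigma,i)\text{ active at }x}\big(a_{u_{\sigma,i}}(x)-\val\xi(b_{\sigma,i})\big).
\end{equation}
Thus each weight uses its own translate of the fan. The next lemma shows that the active vectors span $E$, so that $\Phi(x)$ is a norm.

\begin{lemma}\label{active}
For $\xi\ne0$, the highest level of an index active at $x$ with $\xi(b_{\sigma,i})\ne0$ is $\max_{u\in P_\xi}a_u(x)$.
\end{lemma}
\begin{proof}
Take such an index, with weight $u$, and put $y=x+Ru$. Then $\varphi^0_\xi(y)\ge\la u,y\ra$. So some $u'\in P_\xi$ has $\la u'-u,y\ra\ge0$. By \eqref{square}, $a_{u'}(x)\ge a_u(x)$.

Conversely, let $u\in P_\xi$ maximize $a_u(x)$, and put $y=x+Ru$. By \eqref{square}, $\la u'-u,y\ra<0$ for every other $u'\in P_\xi$. Hence $\varphi^0_\xi=u$ near $y$. For any $\sigma$ containing $y$, there is then an $i$ with $u_{\sigma,i}=u$ and $\xi(b_{\sigma,i})\ne0$. This index is active.
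\end{proof}

\begin{lemma}\label{gain}
Every $e\in V(x+Ru,u)^\perp$ lies in the span of the vectors that are active at $x$ with level at least $a_u(x)+R/2$.
\end{lemma}
\begin{proof}
Suppose that $\xi\ne0$ kills these vectors. By Lemma \ref{active}, $a_{u'}(x)<a_u(x)+R/2$ for all $u'\in P_\xi$. If $u'\ne u$, then $|u'-u|\ge1$, so \eqref{square} gives $\la u'-u,x+Ru\ra<0$. Hence $\xi\in V(x+Ru,u)$, and $\xi(e)=0$.
\end{proof}

\begin{proof}[Proof of {\rm(d)}$\Rightarrow${\rm(a)}]
Fix $x_0$. We claim that for $x$ near $x_0$, the norm $\Phi(x)$ is generated by the pairs $(b_{\sigma,i},a_{u_{\sigma,i}}(x))$ whose indices are active at $x_0$. Being active is a closed condition, so every index active at $x$ is active at $x_0$. It remains to prove that
\[
\Phi(x)(b_{\sigma,i})\ge a_{u_{\sigma,i}}(x)
\]
for each index active at $x_0$. We use descending induction on its level at $x_0$.

Put $u=u_{\sigma,i}$ and $y=x_0+Ru$. Choose $\sigma'$ containing $x+Ru$. As $x$ is near $x_0$, this cone also contains $y$. Write $b_{\sigma,i}=b'+e$ as in \eqref{error}. The generators of $\Lambda_{\sigma',u}$ are active at $x$, so $\Phi(x)(b')\ge a_u(x)$.

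By Lemma \ref{gain}, $e$ is a combination of independent vectors active at $x_0$, whose levels there exceed $a_u(x_0)$ by at least $R/2>\kappa$. For $x$ near $x_0$, their levels still exceed $a_u(x)+\kappa$. The induction hypothesis applies to them, and the coefficients have valuation at least $-\kappa$. Hence $\Phi(x)(e)\ge a_u(x)$. This proves the claim.

Each $\varphi_\xi$ is therefore locally a maximum of affine functions. So $\Phi$ is continuous and convex.

Let $\Pi$ be the common refinement of the translates $\Sigma-Ru$, for all weights $u$ of $\E$. It is a complex. The set of active indices is constant on the interior of a maximal cell $\Delta$. By continuity, these indices generate $\Phi$ on all of $\Delta$. Take $x$ interior to $\Delta$ and $\nu\in\recc(\Delta)$. Apply Lemma \ref{active} at $x+t\nu$, divide by $t$, and let $t\to\infty$. This shows that the corresponding pairs $(b_{\sigma,i},u_{\sigma,i})$ generate $\Phi_0$ on $\recc(\Delta)$.

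By Proposition \ref{poly}, $\Phi$ is an integral model metric. Its model is nef by Theorem \ref{A}. This completes the proof of Theorem \ref{B}.
\end{proof}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(1)] If $\E$ is ample, then some $[m]^*\E$ has an ample toric model after a finite extension of $K$.
\item[(2)] An ample toric vector bundle over a number field extends to a vector bundle on a proper toric scheme over the ring of integers, nef on every fiber.
\end{itemize}
\end{corollary}
\begin{proof}
(1) The variety $X$ is projective, since $\det\E$ is ample. By Theorem \ref{hmp}, $[m]^*\E\otimes L^{-1}$ is ample for large $m$. Let $\Phi$ be the metric constructed above for this bundle. Its complex consists of the domains of linearity of the convex function $\psi(x)=\det\Phi(x)+\sum_uh(x+Ru)$. Let $\psi_0$ be the linear part of $\psi$. For small rational $t>0$, the function $h-t\psi_0$ is convex. Fix one weight $u$. Then
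\[
\Phi(x)+t\psi(x)+(h-t\psi_0)(x+Ru)
\]
is a model metric on $[m]^*\E$ for the same complex, and its functions $\varphi_\xi$ bend along every wall. Clear denominators and apply Theorem \ref{A}.

(2) At all but finitely many primes, the frames $s_{\sigma,i}$ define a bundle on the canonical model, and this bundle is ample by openness. At each remaining prime, use \eqref{formula}. Its vectors are defined over the number field, so the model is defined over the local ring at that prime. These models glue along their common generic fiber.
\end{proof}

\begin{example}[A nef bundle with no nef model]\label{ex}
Let $D\subset\mathbb P^2$ be the coordinate triangle, and let $\lambda\in K^\times$. Glue the trivial bundles on its three lines by the identity at two nodes and by $\lambda$ at the third. This gives an equivariant line bundle $\mathcal L$ on $D$. The monomial $x_i^3$ vanishes on one line, and $\mathcal L$ is trivial on the union of the other two. So the three monomials define eigensections generating $\mathcal L^{-1}(3)$.

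Let $\E$ be the dual of the kernel of $\OO_{\mathbb P^2}^3\to\mathcal L^{-1}(3)$. It is a toric vector bundle of rank $3$, and it fits in an exact sequence
\[
0\to\OO_{\mathbb P^2}^3\to\E\to\mathcal L\to0 .
\]
On each invariant line, $\E$ is an extension of the trivial line bundle by a globally generated bundle. Hence $\E$ is nef. The three resulting sections $\zeta$ agree at two nodes and differ by $\lambda$ at the third. Condition (d) would force $\val\lambda=0$. For $\lambda=\varpi$, the bundle therefore has no convex toric metric, and no nef model over any finite extension.
\end{example}

\section{Approximation of convex metrics}
A convex function is the supremum of its affine minorants, and this proves Theorem \ref{C} in rank one. In higher rank the corresponding statement would be global generation, which fails. We argue locally instead.

\subsection{Approximation on a cube}
Call a map to $\B(E)$ \emph{polyhedral} on a set if it is generated there by finitely many pairs $(e_j,a_j)$, with $a_j$ rational affine functions. A locally polyhedral map on a convex set is convex.

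\begin{theorem}\label{local}
Let $\Phi:\R^n\to\B(E)$ be convex, let $Q$ be a compact cube, and let $\eta>0$. There is a locally polyhedral map $\Psi$ on $Q$ with $d(\Psi,\Phi)\le\eta$.
\end{theorem}

The case $n=0$ is clear, so assume $n\ge1$. We need two lemmas. For the theorems of Alexandrov and Vitali used below, see \cite{EG}.

\begin{lemma}\label{second}
For almost every $x_0$ there is a basis $B$ such that $d(\Phi(x),\Phi(x)_B)=o(|x-x_0|^2)$ as $x\to x_0$.
\end{lemma}
\begin{proof}
The finite values of a norm $v$ form finitely many cosets of $\Z$. Suppose that $d(v,v')$ is less than half the smallest gap between them. Then every lattice $\{v\ge c\}$ has the form $\{v'\ge c'\}$. So a basis adapted to $v'$ is adapted to $v$. Choose an adapted basis for $\Phi$ at each point of $\Q^n$. By continuity, every $\Phi(x)$ is adapted to one of these countably many bases.

For such a basis $B$, put $g_B(x)=\det\Phi(x)_B-\det\Phi(x)\ge0$. Up to a constant, this is $\sum_i\varphi_{b_i^*}-\det\Phi$. So it is a difference of convex functions. By Alexandrov's theorem, it has a second order Taylor expansion almost everywhere. At a density point of $\{g_B=0\}$ where such an expansion exists, the Taylor polynomial must vanish. The sets $\{g_B=0\}$ cover $\R^n$, and \eqref{det} finishes the proof.
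\end{proof}

\begin{lemma}\label{abp}
Let $U\subset\R^n$ be nonempty, bounded and open, and let $\mu>0$. There is a convex function $\psi$ on $\R^n$ with the following properties. Its Lipschitz constant is at most $c_n\mu|U|^{1/n}$, where $c_n$ depends only on $n$. For each $y\in U$, there are arbitrarily small $s$ with
\begin{equation}\label{bend}
\psi(y+s)+\psi(y-s)-2\psi(y)>\mu|s|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Consider $(5\mu)^n$ times Lebesgue measure on $U$, and Lebesgue measure on the ball about $0$ of the same mass. By Brenier's theorem \cite{Brenier}, the gradient of a convex function $\psi$ pushes the first measure to the second. Extend $\psi|_U$ by the supremum of its supporting affine functions with slopes in that ball. This gives the Lipschitz bound.

Suppose that \eqref{bend} fails for all $|s|\le2r$, where $B(y,r)\subset U$. For a subgradient $p$ at $y$, we get
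\[
0\le\psi(y+s)-\psi(y)-\la p,s\ra\le4\mu r^2\qquad(|s|\le2r).
\]
Hence $\nabla\psi$ maps $B(y,r)$ into the closed ball of radius $4\mu r$ about $p$. Comparing masses gives $5^n\le4^n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Assume $\eta\le1$. Let $Q'$ be a cube containing the $3$-neighborhood of $Q$. As in Lemma \ref{test}, there is $\ell>1$ such that every convex map within distance $1$ of $\Phi$ on $Q'$ is $(\ell-1)$-Lipschitz on the $2$-neighborhood of $Q$. Fix a rational $\mu\ge4\ell$ with $\ell^2/2\mu\le\eta/3$. Fix $\delta>0$ with $\delta(1+|x|^2)\le\eta/3$ on $Q'$.

\textbf{Step 1: making the map polyhedral on most of $Q'$.} Let $0<\theta<1/2$. By Lemma \ref{second} and Vitali's covering theorem, there are finitely many disjoint closed balls covering $Q'$ up to measure $\theta$, with the following property. Each has radius $r\le1$, and on it $d(\Phi,\Phi_B)\le\delta\theta r^2/4$ for some basis $B$.

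Consider one such ball, with center $x_0$. Let $t(x)=|x|^2-|x-x_0|^2$, an affine function. The coordinates of $\Phi_B$ are convex functions. Approximating them, we find a polyhedral map $\Xi$ on the ball with
\[
d\big(\Xi,\ \Phi+\delta t+\delta(1-\theta)r^2\big)\le\delta\theta r^2/2 .
\]
Near the boundary sphere we have $\Xi\preceq\Phi+\delta|x|^2$. Where $|x-x_0|^2<(1-2\theta)r^2$, the reverse inequality holds.

Let $\Phi_1$ be the join of $\Phi+\delta|x|^2$ and $\Xi$ on each ball, and let it be $\Phi+\delta|x|^2$ elsewhere. Then $\Phi_1$ is convex, and $d(\Phi_1,\Phi)\le\eta/3$ on $Q'$. It is polyhedral on each of the smaller open balls. The complement $Z$ of these balls in $Q'$ is compact, and its measure tends to zero with $\theta$.

\textbf{Step 2: bending along $Z$.} Apply Lemma \ref{abp} to an open neighborhood of $Z$ of small measure. For $\theta$ small enough, we get a function $\psi$ with Lipschitz constant less than $1$ and with $|\psi|<\eta/3$ on $Q'$. Inequality \eqref{bend} is an open condition, and $Z$ is compact. So there is a finite set $S$ of rational vectors of length at most $1/2$ such that each $y\in Z$ satisfies \eqref{bend} for some $s\in S$.

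All these properties persist if we replace $\psi$ by a sufficiently close maximum of finitely many rational affine functions, with slopes of length less than $1$. Make this replacement. Let $U_0\supset Z$ be the open set where \eqref{bend} holds for some $s\in S$. Let $\Gamma\subset\Q^n$ be a lattice containing $S$.

\textbf{Step 3: the maximum of translates.} For $x\in Q$ put
\[
\Psi(x)=\bigvee_{s\in\Gamma,\ |s|\le1}\Big(\Phi_1(x+s)+\psi(x+s)-\tfrac\mu2|s|^2\Big).
\]
The map $\Phi_1+\psi$ is $\ell$-Lipschitz on the relevant region. So $\Psi$ exceeds its term $s=0$ by at most $\ell^2/2\mu$. Hence $d(\Psi,\Phi)\le\eta$.

Fix $\xi\ne0$, and let $s$ attain the maximum defining $\Psi(x)^*(\xi)$. Comparison with the term $0$ gives $|s|\le2\ell/\mu\le1/2$. Suppose that $x+s\in U_0$, and take $s'\in S$ satisfying \eqref{bend} there. By convexity of $\Phi_1$, the average of the terms $s+s'$ and $s-s'$ is strictly larger than the term $s$. This is impossible. So the terms with $x+s\in U_0$ can all be omitted.

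Near a given $x_0\in Q$, we may therefore omit every $s$ with $x_0+s\in Z$. Each remaining term is polyhedral near $x_0$, and so is their join.
\end{proof}

\subsection{Approximation up to the boundary}
Now let $X$ be projective. We use the compactification $N_\Sigma=\bigsqcup_\tau N_\R/\R\tau$ of $N_\R$ \cite[\S4.1]{BPS}. For $\tau\in\Sigma$, choose $m_\tau\in M_\Q$ such that $h_\tau=h-m_\tau$ is nonnegative and vanishes exactly on $\tau$. For rational $z$ and rational $c>0$, put
\[
W(\tau,z,c)=\{x:h_\tau(x-z)\le c\}.
\]
This polyhedron has recession cone $\tau$. Each point of the stratum $N_\R/\R\tau$ has a basis of neighborhoods consisting of closures of such sets.

\begin{lemma}\label{cover}
Suppose that each point of $N_\Sigma$ has a neighborhood $\overline{W(\tau,z,c)}$ such that $\Psi$ is polyhedral on $W(\tau,z,c)$, with generators whose linear parts generate $\Phi_0$ on $\tau$. Then $\Psi$ is a convex model metric with linear part $\Phi_0$. The same holds for a rational twist of $\Phi_0$.
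\end{lemma}
\begin{proof}
Convexity is local. Choose finitely many of these sets covering $N_\R$. The domains of linearity of the sum of the functions $\max(h_\tau(x-z),c)$ form a complex. Each of its maximal cells lies in one of the chosen sets. Apply Proposition \ref{poly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
A uniform limit of convex maps is convex, and we may let $\varepsilon\to0$. This proves one direction. Conversely, let $\Phi$ be convex, and fix a rational $\varepsilon>0$.

\textbf{Step 1: a cover.} By compactness of $N_\Sigma$, we can cover $N_\R$ by finitely many sets $W_\alpha=W(\tau_\alpha,z_\alpha,c_\alpha)$ whose enlargements $W'_\alpha=W(\tau_\alpha,z_\alpha,3c_\alpha)$ satisfy:
\begin{itemize}
\item $W'_\alpha$ has positive distance from every cone not containing $\tau_\alpha$;
\item if $u,u'$ are weights of $\E$ and $u-u'\in\tau_\alpha^\vee\setminus\tau_\alpha^\perp$, then $u-u'\ge1$ on $W'_\alpha$.
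\end{itemize}
Indeed, both conditions hold once $z_\alpha$ is moved far enough in a direction interior to $\tau_\alpha$. This cover is now fixed.

Let $\eta>0$ be rational, and choose a model metric $\Theta$ with $d(\Theta,\Phi)\le\eta$. Let $\rho$ be a large integer.

\textbf{Step 2: splitting $\Theta$ on $\rho W'_\alpha$.} Write $\tau=\tau_\alpha$. Take the basis of one maximal cone containing $\tau$, and group its vectors by the restrictions $w$ of their weights to $\tau$. This gives a decomposition $E=\bigoplus_wE_w$. We claim that for $\rho$ large, $x\in\rho W'_\alpha$ and $\nu\in\tau$,
\begin{equation}\label{split}
\Theta(x)=\bigoplus_w\Theta_w(x),\qquad\Theta_w(x+\nu)=\Theta_w(x)+\la w,\nu\ra ,
\end{equation}
where $\Theta_w$ is the restriction of $\Theta$ to $E_w$.

A cell lies within bounded distance of its recession cone. So for large $\rho$, any maximal cell $\Delta$ of $\Theta$ containing $x$ has $\recc(\Delta)\supset\tau$. Its basis gives a decomposition $\bigoplus E'_w$ for which \eqref{split} holds. Both decompositions split $\Phi_0$ on $\tau$. Hence there is $g\in\GL(E)$ with $gE'_w=E_w$ such that $g-1$ strictly raises weights, for the partial order defined by $\tau$.

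Let $\sigma$ contain $x$. Then $\sigma\supset\tau$. On $\sigma$, the map $\Theta$ is at bounded distance from the norm adapted to $(b_{\sigma,i})$ with values $\la u_{\sigma,i},x\ra$, because their linear parts agree. By the second condition of Step 1, $g-1$ raises $\Theta(x)$ by at least $\rho-O(1)$. So for large $\rho$ it is an isometry of $\Theta(x)$, for all $x\in\rho W'_\alpha$. This proves \eqref{split}.

\textbf{Step 3: local approximations.} Let $\pi$ be the projection along $\R\tau$ onto a rational complementary affine subspace. Take this subspace far enough in the direction of $\tau$ that the compact set $\pi(\rho W'_\alpha)$ lies in $\rho W'_\alpha$.

The quotient norms of $\Phi$ under $E\to E_w$ form a convex map, since their duals are restrictions of $\Phi^*$. They are within $\eta$ of $\Theta_w$ on $\rho W'_\alpha$. Apply Theorem \ref{local} on the affine subspace, to a cube whose interior contains $\pi(\rho W'_\alpha)$. We obtain locally polyhedral maps $\Psi_w$. Put
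\[
\Psi_\alpha(x)=\bigoplus_w\big(\Psi_w(\pi x)+\la w,x-\pi x\ra\big),\qquad x\in\rho W'_\alpha .
\]
By \eqref{split}, $d(\Psi_\alpha,\Theta)\le2\eta$. Moreover, $\Psi_\alpha$ is polyhedral near each point of the closure of $\rho W'_\alpha$ in $N_\Sigma$, with generators whose linear parts generate $\Phi_0$ on $\tau$.

\textbf{Step 4: gluing.} Put $k_\alpha(x)=h_{\tau_\alpha}(x/\rho-z_\alpha)/c_\alpha$. This is a maximum of finitely many rational affine functions, and it extends continuously to a map $N_\Sigma\to[0,\infty]$. We have $\rho W_\alpha=\{k_\alpha\le1\}$ and $\rho W'_\alpha=\{k_\alpha\le3\}$. Define
\[
\Psi(x)=\bigvee_{k_\alpha(x)\le3}\Big(\Psi_\alpha(x)+5\eta\sum_{\beta\ne\alpha}k_\beta(x)\Big).
\]
At each point some $k_\alpha$ is at most $1$, and any two $\Psi_\alpha$ differ by at most $4\eta$. So terms with $k_\alpha\ge2$ can be omitted.

Near a point $p\in N_\Sigma$, the map $\Psi$ is therefore the join of the terms with $k_\alpha(p)\le2$. Each of these is polyhedral near $p$. For each of them, the linear part of $k_\alpha$ vanishes on the cone of the stratum of $p$. By Lemma \ref{cover}, $\Psi$ is a convex model metric with linear part $\Phi_0+\varepsilon'h-m'$, where
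\[
\varepsilon'=\frac{5\eta}{\rho}\sum_\beta\frac1{c_\beta},\qquad m'=\frac{5\eta}\rho\sum_\beta\frac{m_{\tau_\beta}}{c_\beta}.
\]

The map $\Psi-5\eta\sum k_\beta$ is within $7\eta$ of $\Theta$. The function $5\eta\sum k_\beta$ is within $c\eta$ of $\varepsilon'h-m'$, where $c$ depends only on the cover. Take $\rho$ so large that $\varepsilon'<\varepsilon$. Then
\[
\Psi+(\varepsilon-\varepsilon')h+m'
\]
is a convex model metric with linear part $\Phi_0+\varepsilon h$, within $(8+c)\eta$ of $\Phi+\varepsilon h$. It is nef by Theorem \ref{A}. Since $\eta$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
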